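\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\inv}{^{-1}}
\newcommand{\xr}{\xrightarrow}
\newcommand{\DEXP}{\textsf{2EXPTIME}}
\newcommand{\coNP}{\textsf{coNP}}

\title{On the complexity of the rational subsets\\ of a free inverse monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that equality, inclusion and recognizability of rational subsets are \DEXP-complete in every free inverse monoid of finite rank at least two, and \coNP-complete in rank one. In rank at least two, finite generation of rational submonoids is also \DEXP-complete, and the minimal automaton of a recognizable subset can be four exponentials larger than a rational description of it, but no more. We also show that, in every finite rank, it is decidable whether an intersection of rational submonoids is finitely generated.
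\end{abstract}

\section{Introduction}

By a theorem of Munn \cite{Mun}, the elements of the free inverse monoid $FIM_X$ are finite trees with two distinguished vertices. A finite automaton describing a rational subset of $FIM_X$ is thus a device which walks on trees, subject to an unusual acceptance condition: it must visit every vertex. This paper determines the algorithmic cost of that condition.

Silva \cite{Sil} proved that equality, inclusion and recognizability are decidable for rational subsets of the monogenic free inverse monoid, and that its rational submonoids are finitely generated. He asked whether the decidability results extend to every finite rank. For equality and inclusion, a positive answer is contained in earlier work of Lohrey and Ondrusch \cite{LO}, who decided emptiness of Boolean combinations of rational subsets by a reduction to monadic second-order logic. They did so even modulo finitely many relations between idempotents. In rank at least two, membership in rational subsets is \textsf{NP}-complete \cite{DLM}, and it is \textsf{PSPACE}-complete for compressed words \cite{Loh}. More recently, Cho, Miller and Ru\v{s}kuc \cite{CMR} showed how to decide, in rank one, whether the intersection of two finitely generated subsemigroups is finitely generated. We know of no earlier answer to Silva's question on recognizability, and of no earlier determination of the complexity of equality in any rank.

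We settle these matters in all finite ranks. The outcome, stated in Theorems \ref{main} and \ref{mono}, is the following; the entry marked $*$ is due to Silva.
\begin{center}
\begin{tabular}{l|c|c}
 & rank $1$ & rank $\geq 2$\\ \hline
$K\subseteq L$? \quad $K=L$? \quad $L=FIM_X$? & \coNP-complete & \DEXP-complete\\
Is $L$ a submonoid? & \coNP-complete & \DEXP-complete\\
Is $L$ recognizable? & \coNP-complete & \DEXP-complete\\
Is $L^*$ finitely generated? & always$^*$ & \DEXP-complete
\end{tabular}
\end{center}
In particular, in rank at least two none of these problems can be solved in exponential time.

In Section 3 we translate rational subsets into tree automata of exponential size, and Section 4 draws the consequences for equality. A translation into tree automata was already used by Lohrey \cite{Loh}, so we claim no novelty for this step; we give our own proof because we need a version for marked trees. Section 5 answers Silva's question on recognizability. Section 6 deals with finite generation and extends the algorithmic theorem of \cite{CMR} to every finite rank.

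The main construction is in Section 7. We show that the obligation to visit every vertex lets an automaton return many times to the same two vertices of a tree, as if it had left pebbles there. This gives the matching lower bounds, and also the fourfold exponential growth mentioned in the abstract. Rank one is treated in Section 8, and Section 9 lists some remaining questions.

\section{Preliminaries}

We write $[n]=\{1,\ldots,n\}$, $\exp_1(x)=2^x$ and $\exp_{k+1}(x)=2^{\exp_k(x)}$. Mappings are mostly written on the right. Hardness refers to polynomial time many-one reductions.

\subsection{Rational subsets}

Fix a finite nonempty set $X$. Let $A=X\cup X\inv$ and $F=FIM_X$, and let $\theta:A^*\to F$ be the canonical homomorphism. We omit $\theta$ when the context allows it.

An \emph{automaton} is a quadruple $\A=(Q,I,J,E)$, where $Q$ is a finite set of states, $I,J\subseteq Q$ are the initial and the terminal states, and $E\subseteq Q\times(A\cup\{1\})\times Q$. Edges labelled by the empty word $1$ are a convenience, and can be removed in polynomial time. The \emph{rational subsets} of $F$ are the sets $L(\A)\theta$, and they are always given by automata. We consider the following problems, for rational $K,L\subseteq F$:
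\begin{itemize}
\item \textbf{Inclusion, equality, universality:} is $K\subseteq L$, is $K=L$, is $L=F$?
\item \textbf{Submonoid:} is $L$ a submonoid of $F$?
\item \textbf{Recognizability:} is $L=L\varphi\varphi\inv$ for some homomorphism $\varphi$ from $F$ onto a finite monoid?
\item \textbf{Finite generation:} is the submonoid $L^*$ finitely generated?
\end{itemize}

The \emph{residuals} of $L\subseteq F$ are the sets $L_u=\{w\in F\mid uw\in L\}$, for $u\in F$. They are the states of the minimal deterministic automaton of $L\theta\inv$, and $L$ is recognizable if and only if it has finitely many residuals.

\subsection{Free inverse monoids}

Let $G$ be the free group on $X$, whose elements we identify with reduced words. Its Cayley graph has an edge $v\xr{x}vx$ for all $v\in G$ and $x\in X$, which can be read backwards as $x\inv$. A \emph{tree} is a finite nonempty connected subset of $G$. If $T$ is a tree and $s,t\in T$, let $[T,s,t]$ be the class of $(T,s,t)$ under left translation by $G$.

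\begin{theorem}[\cite{Mun}]
The monoid $F$ can be identified with the set of all classes $[T,s,t]$, multiplied by the rule $[T,s,t][T',t,t']=[T\cup T',s,t']$. For $w\in A^*$ we have $w\theta=[T,1,t]$, where $T$ is the set of vertices and $t$ is the end of the path which starts at $1$ with label $w$.
\end{theorem}

Hence $[T,s,t]$ belongs to $wF$, to $Fw$ or to $FwF$ if and only if $w$ labels a path in $T$ which, respectively, starts at $s$, ends at $t$, or is arbitrary. The elements with more than $k$ vertices form an ideal with finite complement, so finite subsets of $F$ are recognizable.

A \emph{run} of $\A$ in $T$ is a path in the directed graph on $T\times Q$ which has an edge $(v,p)\to(vx,q)$ whenever $(p,x,q)\in E$ and $v,vx\in T$. The pair $(v,p)$ is a \emph{configuration over} $v$. The run \emph{covers} $(T,s,t)$ if it starts in $\{s\}\times I$, ends in $\{t\}\times J$, and visits every vertex of $T$. Thus
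\begin{equation}\label{cover}
[T,s,t]\in L(\A)\theta\quad\text{if and only if}\quad\text{some run of $\A$ covers $(T,s,t)$.}
\end{equation}

\subsection{Tree automata}

A tree containing $1$ is a prefix-closed set of reduced words, which we root at $1$. A \emph{marked tree} is such a tree together with a mapping into a fixed finite set of marks. We use marks to record distinguished vertices and subsets.

A \emph{tree automaton} has finitely many states, some of them accepting, and transitions $(\mu,(p_x)_{x\in A},p)$. Such a transition allows state $p$ at a vertex $v$ with mark $\mu$, provided that each child $vx$ has state $p_x$; we put $p_x=\bot$ if there is no such child. A tree is accepted if its vertices can be given states in this way, with an accepting state at the root. That all words are reduced is checked by a fixed automaton, and we always include this check.

We use the following standard facts \cite{TATA}. Union, intersection and erasure of marks take polynomial time, and so do the tests for emptiness and finiteness. An automaton with $N$ states can be replaced, in time $2^{O(N)}$, by an equivalent complete deterministic bottom-up automaton with at most $2^N$ states.

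A tree automaton \emph{describes} $L\subseteq F$ if it accepts exactly the marked trees $(T,s,t)$ such that $1\in T$ and $[T,s,t]\in L$. Note that the root need not be $s$ or $t$.

We call $L$ \emph{definable} if the relation $[T,s,t]\in L$ is defined by a monadic second-order formula over the Cayley graph of $G$; see \cite{Jan} for a study of definable sets of birooted trees. From such a formula one can compute a tree automaton describing $L$. Indeed, Rabin's theorem \cite{Rab} gives an automaton on infinite trees, and the set of states from which it accepts an unmarked branch is computable.

\section{Covering runs}

The goal of this section is to recognize the existence of a covering run by local tests. Such a run may have to cross an edge arbitrarily often, so we replace it by a simple path together with the strong components that it meets.

Let $H$ be a finite directed graph with vertices $c_0,c_1$. A \emph{certificate} consists of sets of vertices $P\subseteq C$ with $c_0,c_1\in P$, a surjection $\sigma:P\setminus\{c_1\}\to P\setminus\{c_0\}$, and mappings $h_1,h_2,h_3,h_4:C\to\Q$ such that:
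\begin{itemize}
\item[(C1)] for each $c\in P\setminus\{c_1\}$, there is an edge $c\to c\sigma$, and $ch_1<c\sigma h_1$;
\item[(C2)] for each $c\in C$, either $c\in P$ and $ch_2=ch_1$, or there are edges $c'\to c\to c''$ with $c',c''\in C$ and
$$c'h_2=ch_2=c''h_2,\qquad c'h_3<ch_3,\qquad c''h_4<ch_4.$$
\end{itemize}

\begin{lemma}\label{cert}
Let $U$ be a set of vertices of $H$. Some path from $c_0$ to $c_1$ visits all of $U$ if and only if there is a certificate with $U\subseteq C$.
\end{lemma}

\begin{proof}
Take a certificate. By (C1), taking successive $\sigma$-preimages of an element of $P$ leads to $c_0$, and iterating $\sigma$ leads to $c_1$. Hence $P$ is the vertex set of the path $c_0\to c_0\sigma\to\cdots\to c_1$, and $h_1$ is injective on $P$. Let $c\in C$. By (C2), iterating $c\mapsto c'$ leads to some $d'\in P$ with $d'h_1=ch_2$, and iterating $c\mapsto c''$ leads to some $d''\in P$ with $d''h_1=ch_2$. Thus $d'=d''$, and $c$ lies on a closed path through a vertex of $P$. Inserting these closed paths, we visit all of $C$.

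Conversely, take a path from $c_0$ to $c_1$ visiting $U$, and erase closed subpaths until it is simple. The result defines $P$ and $\sigma$. Let $h_1$ give the position along it, and be zero elsewhere. An erasure does not change the set of strong components met by the path, so the union $C$ of the strong components meeting $P$ contains $U$. In each of them choose a vertex $d\in P$. For $c$ in that component, let $ch_2=dh_1$, let $ch_3$ be the distance from $d$ to $c$, and let $ch_4$ be the distance from $c$ to $d$. This is a certificate.
\end{proof}

A \emph{walking automaton} is an automaton each of whose edges may be used only from vertices carrying certain specified marks. Runs and covering are defined as before.

\begin{proposition}\label{tree}
Given a walking automaton with $m\geq2$ states, one can construct in time $2^{O(m\log m)}$ a tree automaton accepting the marked trees $(T,s,t)$ which are covered by one of its runs. Moreover, rational subsets of $F$ are effectively definable.
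\end{proposition}

\begin{proof}
By Lemma \ref{cert}, a covering run exists if and only if the graph on $T\times Q$ has a certificate in which $c_0\in\{s\}\times I$, $c_1\in\{t\}\times J$, and $C$ contains a configuration over every vertex.

For $v\in T$, let $N_v$ consist of $v$ and its neighbours in $T$. The \emph{record} at $v$ lists, up to translation:
\begin{itemize}
\item the set $N_v$ and its marks;
\item the restrictions of $P$, $C$, $\{c_0\}$, $\{c_1\}$ and the graph of $\sigma$ to $N_v\times Q$;
\item the order relations, including equalities, among all the values of $h_1,\ldots,h_4$ over $N_v$.
\end{itemize}
There are $2^{O(m\log m)}$ possible records. All the requirements on the configurations over $v$, including that of being in the domain or the image of $\sigma$, can be read from the record at $v$. Call a record \emph{valid} if it meets them. The records at adjacent vertices $v,w$ are \emph{compatible}, in the sense that they agree over $N_v\cap N_w=\{v,w\}$.

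Conversely, suppose that valid records are assigned to the vertices of $T$, that they describe the sets $N_v$ and the marks correctly, and that adjacent records are compatible. They determine $P,C,c_0,c_1$ and $\sigma$. To define the $h_i$, choose a vertex $v_0$ and choose values over $N_{v_0}$ as prescribed by its record. Then treat the other vertices in order of distance from $v_0$. When we reach $w$ from its neighbour $v$, the values over $v$ and $w$ have been chosen, and by compatibility they are ordered as the record at $w$ prescribes. No value has been chosen over the other neighbours of $w$. Since $\Q$ is dense and has no endpoints, we can choose these values so as to realize the record at $w$. We obtain a certificate.

A tree automaton can guess the records and check all this, keeping in its state the record at the current vertex and the direction of its parent. The existence of such an assignment can also be expressed by a monadic second-order formula, with one set variable per record, and this does not involve a root. By (\ref{cover}), the last claim follows.
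\end{proof}

\section{Deciding equality}

We now derive the first upper bounds. By (\ref{cover}), Proposition \ref{tree} and determinization, we have:

\begin{corollary}\label{det}
If $L\subseteq F$ is given by an automaton with $m\geq 2$ states, then a deterministic tree automaton describing $L$ can be constructed in time $\exp_2(O(m\log m))$.
\end{corollary}

\begin{theorem}\label{upeq}
The inclusion, equality, universality and submonoid problems belong to \DEXP.
\end{theorem}

\begin{proof}
The product of the deterministic automata for $K$ and $L$ gives an automaton describing $K\setminus L$, which we test for emptiness. This decides inclusion and equality. The other two problems are the inclusions $F\subseteq L$ and $L^*\subseteq L$.
\end{proof}

\section{Recognizable subsets}

In this section we characterize recognizability by a condition that can be tested in polynomial time on a deterministic tree automaton. The algorithmic statement could also be derived from the theorem of Bergstr\"a{\ss}er, Ganardi, Lin and Zetzsche \cite{BGLZ} on infinite cliques in co-transitive tree-regular relations. We give a direct argument, which also bounds the number of residuals.

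Let $\D$ be a complete deterministic tree automaton with $N$ states which describes $L\subseteq F$. For $v\in G$, let $G_v$ be the set of reduced words with prefix $v$. The state of $\D$ at $v$ depends only on the part of the marked tree lying in $G_v$.

We call $v\in G\setminus\{1\}$ \emph{critical} if there are marked trees $(T,s,1)$, $(T',s',1)$ and $(S,1,t)$, with $v\in T\cap T'$, such that:
\begin{itemize}
\item[(W1)] $(T,s,1)$ and $(T',s',1)$ coincide outside $G_v$, marks included;
\item[(W2)] $\D$ has the same state at $v$ on these two marked trees;
\item[(W3)] exactly one of $[T\cup S,s,t]$ and $[T'\cup S,s',t]$ belongs to $L$.
\end{itemize}
The two elements in (W3) are the products of $[T,s,1]$ and $[T',s',1]$ by $[S,1,t]$.

\begin{theorem}\label{crit}
The following conditions are equivalent:
\begin{itemize}
\item[(i)] $L$ is recognizable;
\item[(ii)] there are only finitely many critical words;
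\item[(iii)] for some $k\geq1$, no word of length $k$ is critical.
\end{itemize}
If (iii) holds for $k$, then $L$ has at most $B(N+1)^B$ residuals, where $B=|A|^{k+1}$.
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii). Let $L=L\varphi\varphi\inv$ with $F\varphi$ finite, and choose a representative $[S,1,t]$ for each element of $F\varphi$. Let $k$ exceed the lengths of all the vertices of these trees. Suppose that $v$ is critical and $|v|\geq k$. Condition (W3) depends on $[S,1,t]$ only through its image under $\varphi$, so we may take it to be a representative. Then $S\cap G_v=\emptyset$. By (W2), $\D$ has the same state at $v$ on $(T\cup S,s,t)$ and on $(T'\cup S,s',t)$. By (W1), these trees coincide outside $G_v$. So $\D$ accepts both or neither, contradicting (W3).

(ii) $\Rightarrow$ (iii) is clear.

(iii) $\Rightarrow$ (i). Write each element of $F$ as $[T,s,1]$. Its \emph{profile} consists of the set of vertices of $T$ of length at most $k$, the states of $\D$ at those of length $k$, and the prefix of $s$ of length $\min\{k,|s|\}$. There are at most $B(N+1)^B$ profiles.

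Suppose that two elements have the same profile. We can transform the first into the second by replacing, one at a time, its marked parts in the sets $G_v$ with $|v|=k$. Each intermediate tree has exactly one initial mark, because the two profiles place $s$ in the same set $G_v$ or at the same shorter vertex. Each replacement satisfies (W1) and (W2). As $v$ is not critical, (W3) fails for every $(S,1,t)$, so the replacement preserves the residual. Hence the profile determines the residual.
\end{proof}

\begin{lemma}\label{nfa}
The critical words are accepted by a word automaton with $O(N^4)$ states, which can be constructed from $\D$ in polynomial time.
\end{lemma}

\begin{proof}
Mark the tree $T\cup T'\cup S$ so as to record $T,T',S,s,s',t,v$ and the root. A tree automaton can check (W1)--(W3) by simulating $\D$ on the four subtrees
$$(T,s,1),\quad (T',s',1),\quad (T\cup S,s,t),\quad (T'\cup S,s',t),$$
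with bounded additional memory. It has $O(N^4)$ states. Delete the states which are reached on no tree, together with the transitions involving them.

Now form a word automaton on the remaining states. It has an edge $p\xr{x}p_x$ for each transition $(\mu,(p_x)_x,p)$ and each $x$ with $p_x\neq\bot$. Its initial states are the accepting states. A state $p$ is terminal if it results from a transition whose mark $\mu$ designates $v$. An accepted tree gives a successful path labelled by its vertex $v$. Conversely, a successful path can be completed to an accepted tree in which its label is the vertex $v$, since each remaining state is reached on some tree.
\end{proof}

\begin{theorem}\label{uprec}
The recognizability problem belongs to \DEXP. If a recognizable subset of $F$ is given by an automaton with $m\geq2$ states, then it has at most $\exp_4(O(m\log m))$ residuals.
\end{theorem}

\begin{proof}
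Construct $\D$ by Corollary \ref{det}, and test whether the automaton of Lemma \ref{nfa} accepts a finite language. If it does, then Theorem \ref{crit}(iii) holds for some $k=O(N^4)$. Since $N\leq\exp_2(O(m\log m))$, the bound follows.
\end{proof}

The same test applies to every definable subset. It therefore covers the quotients considered in \cite{LO}.

\begin{corollary}\label{quot}
Let $R$ be a finite set of pairs of idempotents of $F$, and let $F/R$ be the quotient by the congruence that it generates. It is decidable whether a rational subset of $F/R$ is recognizable.
\end{corollary}

\begin{proof}
Let $\psi:F\to F/R$ be the quotient map. For a tree $T$, let $\overline T$ be the least set $U\supseteq T$ such that $gS\subseteq U\Leftrightarrow gS'\subseteq U$ for all $g\in U$ and $([S,1,1],[S',1,1])\in R$. Margolis and Meakin \cite{MM} proved that $[T,s,t]\psi=[T',s,t']\psi$ if and only if $t=t'$ and $\overline T=\overline{T'}$. This relation is monadic second-order definable, so $L\psi\psi\inv$ is effectively definable for every rational $L\subseteq F$. Finally, $L\psi$ is recognizable if and only if $L\psi\psi\inv$ is.
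\end{proof}

\section{Rational submonoids}

The goal of this section is to decide finite generation. A factorization $[T,s,t]=u_1\cdots u_r$, with $r\geq1$, amounts to a choice of vertices $s=v_0,v_1,\ldots,v_r=t$ and trees $T_1,\ldots,T_r$ with union $T$ such that $u_i=[T_i,v_{i-1},v_i]$.

We say that $[T,s,t]$ \emph{splits over} $L$ if there are $y,z\in T$ and a factorization into elements of $L$ in which no $T_i$ contains both $y$ and $z$.

\begin{lemma}\label{split}
The monoid $L^*$ is finitely generated if and only if all but finitely many elements of $L$ split over $L$.
\end{lemma}

\begin{proof}
If $L^*$ is finitely generated, then it is generated by a finite subset of $L$. Let $d\geq 0$ bound the diameters of its trees. An element of $L$ having two vertices at distance greater than $d$ splits, and only finitely many elements have diameter at most $d$.

Conversely, an element which splits is a product of elements of $L$ with fewer vertices. By induction, the elements of $L$ which do not split generate $L^*$.
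\end{proof}

\begin{theorem}\label{upfg}
The finite generation problem belongs to \DEXP.
\end{theorem}

\begin{proof}
Let $L=L(\A)\theta$. We build a walking automaton for trees in which $y$ and $z$ are marked. Take two copies of $\A$, a new initial state $\iota$ and a new terminal state $\omega$. Add edges labelled $1$ from $\iota$ to the initial states of both copies, from the terminal states of both copies to $\omega$, and from $\omega$ to $\iota$. No edge leaving a state of the first copy may be used at $y$, and no edge leaving a state of the second copy may be used at $z$.

The covering runs of this automaton give exactly the factorizations in which each factor avoids $y$ or $z$. Apply Proposition \ref{tree} and erase the marks $y,z$. We obtain a tree automaton of exponential size describing the elements which split. Hence, in doubly exponential time, we get one describing the elements of $L$ which do not split. We restrict it to $s=1$, so that each element is represented once, and test finiteness. Lemma \ref{split} completes the proof.
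\end{proof}

We can also treat submonoids which are only known to be definable.

\begin{theorem}\label{inter}
It is decidable whether a definable submonoid of $F$ is finitely generated. In particular, this is decidable for an intersection of finitely many rational submonoids.
\end{theorem}

\begin{proof}
Let $M$ be the submonoid. Call $u\in M$ \emph{decomposable} if it is a nonempty product of elements of $M$ with fewer vertices than $u$. As in Lemma \ref{split}, $M$ is finitely generated if and only if all but finitely many of its elements are decomposable.

For $g,g'\in T$, write $g\rightsquigarrow g'$ if $[S,g,g']\in M$ for some tree $S\subsetneq T$. We claim that $[T,s,t]\in M$ is decomposable if and only if there are trees $T',T''\subsetneq T$ and vertices $v,v'$ such that
$$T'\cup T''=T,\qquad [T',s,v]\in M,\qquad [T'',v,v']\in M,\qquad v'\rightsquigarrow^* t,$$
where $\rightsquigarrow^*$ is the reflexive and transitive closure. This condition is clearly sufficient. Conversely, given a factorization with all $T_i\neq T$, let $j$ be least such that $T_1\cup\cdots\cup T_j=T$. Then $j\geq2$, and we take $T'=T_1\cup\cdots\cup T_{j-1}$, $T''=T_j$, $v=v_{j-1}$ and $v'=v_j$. Here $[T',s,v]\in M$ because $M$ is a submonoid.

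The condition is expressible in monadic second-order logic. So we can compute a tree automaton describing the indecomposable elements of $M$, and test finiteness as before. The last assertion follows from Proposition \ref{tree}.
\end{proof}

The identity of $F$ is not a product of other elements. Hence a subsemigroup $S$ of $F\setminus\{1\}$ is finitely generated if and only if the monoid $S\cup\{1\}$ is. Theorem \ref{inter} therefore extends \cite[Theorem B]{CMR} from rank one to every finite rank.

\section{Lower bounds}

We prove in this section that the preceding upper bounds are optimal when $|X|\geq2$. Fix distinct letters $a,b\in X$. We construct a rational set whose complement consists exactly of the encoded accepting computations of a Turing machine.

We use one-tape alternating machines in the following form. Every state is existential or universal, and some states are also accepting. Every configuration has a $\delta_0$-successor and a $\delta_1$-successor, which may be equal; we call $\delta_0,\delta_1$ \emph{directions}. A \emph{computation tree} on input $w$ is a finite tree of configurations whose root is the initial configuration and whose leaves have accepting states. An inner existential node has one child, in a recorded direction, and an inner universal node has a child in each direction. The input is accepted if it has a computation tree. By \cite{CKS}, \DEXP\ is the class of languages accepted by such machines in space $2^{|w|^{O(1)}}$.

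Fix such a machine $\M$ and an input $w$. Choose $n\geq2$, polynomial in $|w|$, such that $2^n-2$ cells suffice for the input and the computation. Let $p_1,\ldots,p_n$ be the first $n$ primes and let $N=p_1\cdots p_n$. Then $N\geq\max\{2^n,6\}$. From now on, \emph{small} means computable from $w$ in polynomial time.

\subsection{Schemes}

We first express the incorrectness of a computation by an intersection of small automata. This follows classical arguments of Stockmeyer and Meyer \cite{SM} and F\"urer \cite{Fur}.

Configurations of $\M$ are written as words of length $N-2$ over an alphabet $\Delta$, whose letters are tape symbols and pairs (state, tape symbol). Let
$$\Lambda=\Delta\cup\{\delta_0,\delta_1,\exists,\forall,\top\}.$$
For each direction $d$ there is a mapping $f_d:\Lambda^3\to\Delta$ which computes cell $j$ of the $d$-successor from cells $j-1,j,j+1$. Letters outside $\Delta$ stand for the ends of the tape.

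A \emph{scheme} is a finite nonempty prefix-closed set $S\subseteq\Lambda^*$ in which:
\begin{itemize}
\item a word ending in $\top$ has no child;
\item a word $v$ ending in $\forall$ has exactly the children $v\delta_0$ and $v\delta_1$;
\item every other word has exactly one child.
\end{itemize}
Since the number of children of each word is prescribed, no scheme properly contains another. A scheme is \emph{correct} if each of its leaves has the form
\begin{equation}\label{leaf}
d_0c_0\kappa_0\;d_1c_1\kappa_1\;\cdots\;d_kc_k\top,
\end{equation}
where $d_0=\delta_0$, $c_0$ is the initial configuration, $c_{i+1}$ is the $d_{i+1}$-successor of $c_i$, $\kappa_i\in\{\exists,\forall\}$ is the type of the state of $c_i$, and the state of $c_k$ is accepting. Correct schemes are in bijection with computation trees on $w$.

\begin{lemma}\label{err}
There are languages $R_0\subseteq\Lambda^*\top$ and $R_1,\ldots,R_n\subseteq\Lambda^*\Delta$, given by small automata, such that a scheme $S$ is incorrect if and only if one of the following holds:
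\begin{itemize}
\item[(E1)] $S\cap R_0\neq\emptyset$;
\item[(E2)] $yg\in S$ for some $y\in S$ and $g\in R_1\cap\cdots\cap R_n$.
\end{itemize}
\end{lemma}

\begin{proof}
Call a word \emph{well formed} if it has the form (\ref{leaf}) under the following weaker requirements:
\begin{itemize}
\item the $d_i$ are directions and $d_0=\delta_0$;
\item each $c_i\in\Delta^+$ contains exactly one state, $\kappa_i$ is its type, and the state of $c_k$ is accepting;
\item $c_0$ is $w$, with the initial state on its first cell, followed by any number of blanks;
\item $|c_i|\equiv-2\pmod{p_j}$ for all $i$ and $j$.
\end{itemize}
Let $R_0$ be the set of words in $\Lambda^*\top$ which are not well formed. The first three requirements are checked by a small deterministic automaton. For each $j$, a violation of the fourth is detected by a small automaton. So $R_0$ has a small automaton.

Let $R$ consist of $\Delta^3\Delta^*$ and of all words $xu\kappa du'$, where $x\in\Lambda$, $u,u'\in\Delta^+$, $\kappa\in\{\exists,\forall\}$ and $d$ is a direction, whose last letter is not the value of $f_d$ on their first three letters. This language has a fixed automaton. Let $R_j$ be the set of words in $R$ of length congruent to $2$ modulo $p_j$. Then $R_1\cap\cdots\cap R_n$ consists of the words in $R$ of length congruent to $2$ modulo $N$.

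Clearly (E1) implies that $S$ is incorrect. Assume that (E1) fails, and consider a leaf. Each $|c_i|$ belongs to $\{N-2,2N-2,\ldots\}$, and $2N-2\geq N+2$. So the leaf has no factor in $\Delta^3\Delta^*$ of length congruent to $2$ modulo $N$ if and only if every $c_i$ has length $N-2$.

Suppose that this is so. Take a factor $xu\kappa du'$ in which $u$ starts at cell $j$ of $c_i$ and $u'$ ends at cell $j'$ of $c_{i+1}$. Its length is $N+2+j'-j$, which is congruent to $2$ modulo $N$ exactly when $j=j'$. Thus the leaf has no factor in $R_1\cap\cdots\cap R_n$ if and only if each $c_{i+1}$ is the $d_{i+1}$-successor of $c_i$.
\end{proof}

\subsection{Codes}

A tree is \emph{positive} if it contains $1$ and is contained in $\{a,b\}^*$. For such a tree we write $e_T=[T,1,1]$. The \emph{child set} of $v\in T$ is $\{x\in\{a,b\}\mid vx\in T\}$.

Identify $\Lambda$ with a set of integers $\{n+1,\ldots,\ell\}$, so that $\delta_0=n+1$ and $\delta_1=n+2$. Define a homomorphism $\phi:\Lambda^*\to\{a,b\}^*$ by $i\phi=a^ib$, and write $\hat v=b^2(v\phi)$. The \emph{code} of a scheme $S$ is the positive tree
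$$\hat S=\text{the set of prefixes of the words }\hat va^jb\qquad(v\in S,\ j\in[n]).$$
The vertices $\hat v$, for $v\in S$, are the \emph{main} vertices. For $j\in[n]$, the leaf $\hat va^jb$ is the $j$th \emph{token} of $v$. Note that $S=\{v\in\Lambda^*\mid\hat v\in\hat S\}$.

We need an automaton which traverses positive trees. Let $\T$ have initial state $\alpha$, terminal state $\gamma$, and edges
$$\alpha\xr{b}\alpha,\qquad\alpha\xr{1}\beta,\qquad\beta\xr{a}\alpha,\qquad\beta\xr{1}\gamma,\qquad\gamma\xr{b\inv}\beta,\qquad\gamma\xr{a\inv}\gamma.$$
A run \emph{skips} $vb$ if it uses $\alpha\xr{1}\beta$ at $v$, and it skips $va$ if it uses $\beta\xr{1}\gamma$ at $v$.

\begin{lemma}\label{tour}
Let $T$ be a positive tree.
\begin{itemize}
\item[(i)] Some run of $\T$ covers $(T,1,1)$, visits all its configurations, and skips exactly the words $vx\notin T$ with $v\in T$ and $x\in\{a,b\}$.
\item[(ii)] A run of $\T$ in $T$ never repeats a configuration. If it skips a vertex, then it visits that vertex neither before nor afterwards.
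\end{itemize}
\end{lemma}

\begin{proof}
For (i), take the depth-first traversal which treats $b$-children first. For (ii), write the configuration $(v,q)$ as the word $vq$, and order these words lexicographically with $\alpha<b<\beta<a<\gamma$. Every step increases the configuration. The configurations over $vb$ lie strictly between $v\alpha$ and $v\beta$, and those over $va$ lie strictly between $v\beta$ and $v\gamma$.
\end{proof}

Although the complement of a rational set need not be rational \cite{Sil}, we have the following.

\begin{lemma}\label{codes}
The set $F\setminus\{e_{\hat S}\mid S\text{ is a scheme}\}$ is rational and has a small automaton.
\end{lemma}

\begin{proof}
\underline{Step 1}: positive trees. Let
$$K_1=a\inv F\cup b\inv F\cup Fa\cup Fb\cup Fab\inv F\cup\bigcup_{x\in X\setminus\{a,b\}}FxF.$$
An element $[T,s,t]$ lies outside $K_1$ exactly when all edges of $T$ are labelled $a$ or $b$, no edge enters $s$ or $t$, and at most one edge enters each vertex. A tree has one more vertex than edges, so these conditions force $s=t$, with all edges directed away from $s$. Hence $F\setminus K_1=\{e_T\mid T\text{ positive}\}$.

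\medskip\noindent
\underline{Step 2}: local tests. Let $z\in\{a,b\}^*$ and $Y\subseteq\{a,b\}$. We construct a rational set $K_{z,Y}$ such that, for positive $T$, we have $e_T\in K_{z,Y}$ if and only if some vertex of $T$ with suffix $z$ has child set $Y$.

Take two copies of $\T$, with the initial state in the first and the terminal state in the second. Join a state $q$ of the first to a state $q'$ of the second by a path labelled $z\inv z\prod_{x\in Y}xx\inv$, where
$$(q,q')=(\alpha,\gamma),\ (\alpha,\beta),\ (\beta,\gamma),\ (\alpha,\alpha)\qquad\text{for}\qquad Y=\emptyset,\ \{a\},\ \{b\},\ \{a,b\},$$
respectively. If $T$ has a suitable vertex, Lemma \ref{tour}(i) gives a covering run which uses the joining path there.

Conversely, a run covering $(T,1,1)$ uses the joining path at some vertex $v$. Then $v$ has suffix $z$ and $vY\subseteq T$. Replacing the joining path by zero, one or two edges labelled $1$, we get a run of $\T$ which skips $vx$ for each $x\in\{a,b\}\setminus Y$. By Lemma \ref{tour}(ii), that run does not visit $vx$, and neither does the joining path. Since the original run covers $T$, we have $vx\notin T$.

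\medskip\noindent
\underline{Step 3}: codes. A positive tree $T$ is the code of a scheme if and only if its vertices of length at most $2$ are $1,b,b^2$, and every vertex with a suffix $ba^kba^j$, where $0\leq j,k\leq\ell$, has a child set permitted by the following table.
\begin{center}
\begin{tabular}{l|l}
$k$ & permitted child sets\\ \hline
$k\in[n]$ & $\emptyset$\\
$k\notin[n]$ & $\{a\}$ if $j=0$;\quad $\{a,b\}$ if $0<j<n$;\quad as below if $j\geq n$\\ \hline
$k=\top$ & $\{b\}$\\
$k=\forall$ & $\{a,b\}$ if $j\in\{n,n+1\}$;\quad $\{b\}$ if $j\geq n+2$\\
other $k\notin[n]$ & $\{a,b\}$ if $j=n$;\quad $\{a\}$ or $\{b\}$ if $n<j<\ell$;\quad $\{b\}$ if $j=\ell$
\end{tabular}
\end{center}
This follows by induction down the tree, starting from $b^2$, for which $k=0$. The first line says that tokens are leaves. The second, with the entries for $j=n$, gives each main vertex its $n$ tokens. The last three lines express the three rules defining a scheme.

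The required set is therefore the union of $K_1$, of $\{1,bb\inv\}\cup aF\cup baF$, and of the sets $K_{ba^kba^j,Y}$ for the polynomially many triples $(k,j,Y)$ which the table forbids.
\end{proof}

\subsection{Two pebbles}

To detect (E2), we must run $n$ automata along one and the same path of the tree. We first visit everything except the tokens of two main vertices. We then allow only $2n$ further visits to tokens, two for each automaton. None of these can be wasted, and this fixes both ends of the path.

\begin{lemma}\label{pebble}
There is a rational set $K_2$, with a small automaton, such that for every scheme $S$ we have $e_{\hat S}\in K_2$ if and only if $S$ satisfies (E2).
\end{lemma}

\begin{proof}
Let $\T_3$ consist of three copies of $\T$, with the initial state in the first and the terminal state in the third. Join the state $\alpha$ of the first copy to that of the second, and the state $\alpha$ of the second to that of the third, by paths labelled $b\inv ba^{n+1}$. Put
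$$V=\{a^ib,\ b\inv a^{-i}b\inv b\mid i\in\Lambda\}^*,\qquad t_j=a^jbb\inv a^{-j},\qquad W_j=V\,t_j\,(R_j\phi)\,t_j$$
for $j\in[n]$, and define
$$K_2=\bigl(L(\T_3)\;b^2\;W_1\cdots W_n\;V\,b^{-2}\bigr)\theta.$$

Consider paths in $\hat S$ starting at a main vertex $\hat v$. For $i\in\Lambda$, the word $a^ib$ can be read exactly when $vi\in S$, and it leads to $\widehat{vi}$. The word $b\inv a^{-i}b\inv b$ can be read exactly when $v=v'i$ for some $v'$, and it leads to $\widehat{v'}$. So the words of $V$ lead from main vertices to main vertices without visiting tokens, and they connect any two main vertices. The word $t_j$ returns to $\hat v$, and the only token it visits is the $j$th token of $v$.

Suppose that $e_{\hat S}\in K_2$, and follow a word witnessing this from the vertex $1$. Its path lies in $\hat S$ and visits every vertex. The initial part is a run of $\T_3$. Each of the two joining paths starts at a vertex which ends in $b$ and has an $a$-child, that is, at a main vertex. Call these vertices $\hat y$ and $\hat z$. Replace each joining path by $n+1$ repetitions of $\alpha\xr{1}\beta\xr{a}\alpha$. We obtain a run of $\T$ which skips all the tokens of $y$ and $z$. The joining paths themselves visit no tokens. By Lemma \ref{tour}(ii), $y\neq z$ and the initial part visits no token of $y$ or $z$.

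The factor $b^2$ can be read in $\hat S$ only from $1$, and it leads to a main vertex. In the rest of the word, a $j$th token is visited only by the two displayed occurrences of $t_j$ in $W_j$. The $j$th tokens of $y$ and $z$ must both be visited, so these occurrences are read at $\hat y$ and $\hat z$, in some order. Between them we read $g_j\phi$ for some $g_j\in R_j$. Hence $z=yg_j$ or $y=zg_j$. We may assume $|y|\leq|z|$, and then $z=yg_j$ for every $j$. Thus all the $g_j$ are equal, and (E2) holds.

Conversely, let $y\in S$, $g\in R_1\cap\cdots\cap R_n$ and $z=yg\in S$. As $g$ ends in a letter of $\Delta$, both $y$ and $z$ have children in $S$. So $\hat ya^{n+1},\hat za^{n+1}\in\hat S$. Remove the tokens of $y$ and $z$ from $\hat S$, and take the run of Lemma \ref{tour}(i) on the remaining tree. On first reaching $\hat y$, and likewise $\hat z$, it performs $n+1$ repetitions of $\alpha\xr{1}\beta\xr{a}\alpha$. We replace these two segments by the joining paths, obtaining a run of $\T_3$. Now read $b^2$. For $j=1,\ldots,n$, move to $\hat y$ by a word of $V$ and read $t_j(g\phi)t_j$. Finally return to $1$ by a word of $Vb^{-2}$. The whole path covers $\hat S$, so $e_{\hat S}\in K_2$.
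\end{proof}

\begin{proposition}\label{reduce}
There is a rational set $L\subseteq F$, with a small automaton, such that
$$F\setminus L=\{e_{\hat S}\mid S\text{ is a correct scheme}\}.$$
Distinct elements of $F\setminus L$ give distinct residuals of $L$.
\end{proposition}

\begin{proof}
We have $e_{\hat S}\in b^2(R_0\phi)F$ if and only if $S$ satisfies (E1). Let $L$ be the union of this set and of the sets in Lemmas \ref{codes} and \ref{pebble}. Lemma \ref{err} gives the first claim.

Let $S\neq S'$ be correct schemes. Then $e_{\hat S}e_{\hat S}=e_{\hat S}\notin L$. On the other hand, $\hat S'\cup\hat S$ is not a code, since no scheme properly contains another. Hence $e_{\hat S'}e_{\hat S}\in L$.
\end{proof}

\subsection{Completeness}

One more reduction is needed for finite generation.

\begin{lemma}\label{cofinite}
Given a rational set $L\subseteq F$, one can construct in polynomial time a rational set $K\subseteq F$ such that $K^*$ is finitely generated if and only if $F\setminus L$ is finite.
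\end{lemma}

\begin{proof}
We may assume that $L$ is given by $(Q,\{i\},\{f\},E)$, where $i\neq f$, no edge enters $i$ and no edge leaves $f$. We first work in the free inverse monoid on the disjoint union $X'=X\cup Q$. For $p,q\in Q$ and $u=[T,s,t]\in F$, define the \emph{triple}
$$\langle p,u,q\rangle=[T\cup TQ,\,sp,\,tq].$$
It determines $p$, $u$ and $q$. If $u=x_1\cdots x_k$ with $x_1,\ldots,x_k\in A$, and $e=\prod_{r\in Q}rr\inv$, then this triple equals $p\inv ex_1e\cdots x_keq$.

We have $\langle p,u,q\rangle\langle q,u',q'\rangle=\langle p,uu',q'\rangle$. A product containing consecutive factors $\langle p,u,q\rangle\langle p',u',q'\rangle$ with $q\neq p'$ is not a triple, because its tree has a vertex entered by two edges with labels in $Q$. Let
$$Y=\{\langle p,x\theta,q\rangle\mid(p,x,q)\in E\},\qquad K=Y\cup\{\langle i,u,f\rangle\mid u\in F\}.$$
Then $Y$ is finite, and $K$ is rational with an automaton of polynomial size. Moreover, $\langle i,u,f\rangle\in Y^*$ if and only if $u\in L$. So $K^*$ is finitely generated if $F\setminus L$ is finite.

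No triple in $K$ has last entry $i$ or first entry $f$. Hence a product of two or more elements of $K$ which is a triple has all its factors in $Y$. It follows that, for $u\notin L$, the element $\langle i,u,f\rangle$ belongs to every subset of $K$ which generates $K^*$. If $K^*$ is finitely generated, then it is generated by a finite subset of $K$, and so $F\setminus L$ is finite.

It remains to embed $FIM_{X'}$ in $F$. Write $X'=\{z_1,\ldots,z_k\}$ and use the standard substitution $z_j\mapsto a^jba^{-j}$. The induced homomorphism $\chi$ of free groups is injective. The $b$-edges in the image of $[T,1,t]$ start exactly at the vertices $(g\chi)a^j$, where $g\xr{z_j}gz_j$ is an edge of $T$. The exponent sum of $a$ in such a vertex is $j$. So the image determines $T$ and $t$, and the homomorphism of inverse monoids is injective. We replace $K$ by its image.
\end{proof}

We can now prove the main theorem.

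\begin{theorem}\label{main}
Let $X$ be finite with $|X|\geq2$. The inclusion, equality, universality, submonoid, recognizability and finite generation problems for rational subsets of $FIM_X$ are \DEXP-complete.
\end{theorem}

\begin{proof}
The upper bounds are Theorems \ref{upeq}, \ref{uprec} and \ref{upfg}.

Let $\M$ accept a \DEXP-complete language. We may assume that each accepting configuration is existential and equal to both of its successors. Then every accepted input has infinitely many computation trees. Construct $L$ by Proposition \ref{reduce}, and then $K$ by Lemma \ref{cofinite}.

If $w$ is rejected, then $L=F$. So $L$ is a recognizable submonoid and $K^*$ is finitely generated. If $w$ is accepted, then $F\setminus L$ is infinite. So $L$ has infinitely many residuals and $K^*$ is not finitely generated. In this case $L$ is not a submonoid either, since it is a proper subset containing $A$.

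Universality is a special case of inclusion and of equality, and \DEXP\ is closed under complementation. Therefore all six problems are hard.
\end{proof}

The height of the tower in Theorem \ref{uprec} is also optimal.

\begin{theorem}\label{tower}
Let $|X|\geq2$. For every $k\geq1$ there is a recognizable subset of $F$ which is given by an automaton with $k^{O(1)}$ states and has at least $\exp_4(k)$ residuals.
\end{theorem}

\begin{proof}
Take a machine in which the two successors of each configuration are equal. On an input of length $k$, it runs a binary counter on $2^k$ cells, using universal states for at least $\exp_2(k)$ steps. It then passes once through an existential state and once through an accepting state, and stays in a non-accepting state forever.

There are finitely many computation trees. Each has at least $\exp_3(k)$ inner existential nodes, whose directions can be chosen independently. So there are at least $\exp_4(k)$ of them. The set $L$ of Proposition \ref{reduce} is cofinite, hence recognizable, and it has at least that many residuals.
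\end{proof}

\section{The monogenic case}

We prove in this section that the problems decided in \cite{Sil} are \coNP-complete. Let $X=\{a\}$, identify $G$ with $\Z$, and let $\pi:F\to\Z$ be the canonical homomorphism. Every element $u\in F$ is of the form
$$[\{0,\ldots,i+j+k\},\,i,\,i+j]$$
or is the inverse of such an element. We call $i,j,k\geq0$ its \emph{parameters} and write them in binary. Note that $u\pi=\pm j$.

Let $\A$ be an automaton with $m$ states, and let $L=L(\A)\theta$. For $l\geq0$, let $B_l$ be the relation on $\{0,1\}\times Q$ which contains $((\varepsilon,p),(\varepsilon',q))$ when there is a run from $(\varepsilon l,p)$ to $(\varepsilon'l,q)$ in $\{0,\ldots,l\}$. This is the familiar behaviour of a two-way automaton on a unary word. Call $e\geq1$ a \emph{period} if $B_e=B_{2e}$.

\begin{lemma}\label{period}
\begin{itemize}
\item[(i)] The relation $B_l$ can be computed, and membership in $L$ can be decided, in time polynomial in $m$ and the binary lengths of $l$ and of the parameters.
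\item[(ii)] There is a period $e\leq2^{4m^2}$.
\item[(iii)] If $e$ is a period, adding $e$ to a parameter which is at least $e$ does not affect membership in $L$.
\end{itemize}
\end{lemma}

\begin{proof}
Cut a run in $\{0,\ldots,l+l'\}$ at its visits to $0$, $l$ and $l+l'$. This shows that $B_{l+l'}$ is obtained from $B_l$ and $B_{l'}$ by a transitive closure on $3m$ points, in a way that does not depend on $l$ and $l'$. So $B_l$ can be computed by repeated doubling. Moreover, the $B_l$ with $l\geq1$ form a monogenic semigroup with at most $2^{4m^2}$ elements. Its idempotent gives (ii).

A run visits every vertex of an interval if and only if it visits both ends. By (\ref{cover}), membership therefore depends only on reachability among the configurations over $0$, $i$, $i+j$ and $i+j+k$. This is computed from $B_i,B_j,B_k$ by another transitive closure, which proves (i). Since $B_{l+e}=B_l$ for $l\geq e$, we also get (iii).
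\end{proof}

Fix a period $e$, and call an element \emph{large} if one of its parameters is at least $e$. The next lemma is a variant of Silva's criterion \cite[Section 6]{Sil}.

\begin{lemma}\label{large}
The set $L$ is recognizable if and only if membership of a large element $u$ in $L$ depends only on $u\pi$ modulo $e$.
\end{lemma}

\begin{proof}
If the condition holds, then $L$ differs in finitely many elements from the preimage of a subset of $\Z/e\Z$. So it is recognizable.

Conversely, let $L=L\varphi\varphi\inv$, where $F\varphi$ is a finite (inverse) monoid. Choose a positive multiple $d$ of $e$ such that $f=a^d\varphi$ is idempotent. Then also $f=a^{-d}\varphi$, so $f$ is central. From $a^da\inv a=a^d$ and $a^{-d}aa\inv=a^{-d}$ we get $f((a\inv a)\varphi)=f=f((aa\inv)\varphi)$. Hence $f(u\varphi)$ depends only on $u\pi$ modulo $d$. If $u$ has at least $d$ edges, then $u\in Fa^dF$ and so $u\varphi=f(u\varphi)$. Membership of such an element in $L$ thus depends only on $u\pi$ modulo $d$.

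Let $u,v$ be large, with $u\pi\equiv v\pi\pmod e$. By Lemma \ref{period}(iii), we may add $d$ to a suitable parameter of each, and so assume that both have at least $d$ edges. Choose $l,l'\geq d$ congruent modulo $d$ to $u\pi$ and $v\pi$, respectively. Then $l\equiv l'\pmod e$, and Lemma \ref{period}(iii) gives the middle equivalence in
$$u\in L\iff a^l\in L\iff a^{l'}\in L\iff v\in L.\qedhere$$
\end{proof}

\begin{theorem}\label{mono}
The inclusion, equality, universality, submonoid and recognizability problems for rational subsets of the monogenic free inverse monoid are \coNP-complete.
\end{theorem}

\begin{proof}
A period for the disjoint union of two automata is a period for both. By Lemma \ref{period}, if $K\not\subseteq L$, then $K\setminus L$ contains an element whose parameters have polynomially many bits, and this can be verified in polynomial time. So the first four problems are in \coNP.

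By Lemma \ref{large}, non-recognizability is witnessed by a period $e\leq2^{4m^2}$ and large elements $u\in L$ and $v\notin L$ with $u\pi\equiv v\pi\pmod e$. By Lemma \ref{period}(iii), we may take all their parameters to be less than $2e$. The witness can again be verified in polynomial time.

For hardness we use the encoding of Stockmeyer and Meyer \cite{SM}. Take a formula in conjunctive normal form with three literals per clause. Let $l\geq0$ encode the assignment in which the $j$th variable is true exactly when the $j$th prime divides $l$. Every assignment has infinitely many encodings. The set $K$ of all $a^l$ such that $l$ falsifies some clause has an automaton of polynomial size, with one cycle per clause. Let
$$L=a\inv F\cup Fa\inv\cup\{1,a\}\cup K.$$
Since $F\setminus(a\inv F\cup Fa\inv)=a^*$, the complement of $L$ consists of the elements $a^l$ such that $l\geq2$ encodes a satisfying assignment.

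If the formula is unsatisfiable, then $L=F$. Otherwise $L$ is a proper subset containing $a$ and $a\inv$, so it is not a submonoid. Moreover, $a^l\notin L$ for arbitrarily large $l$, whereas $a\inv a^{l+1}\in L$. By Lemma \ref{large}, $L$ is not recognizable. Hence all five problems are \coNP-hard.
\end{proof}

\section{Open problems}

Our proofs of Corollary \ref{quot} and Theorem \ref{inter} go through monadic second-order logic, and we have not determined the complexity of those problems. We ask, for $|X|\geq2$:
\begin{itemize}
\item What is the complexity of deciding whether the intersection of two finitely generated submonoids of $FIM_X$ is finitely generated?
\item What is the complexity of equality and recognizability for rational subsets of $FIM_X/R$, when the relations $R$ between idempotents are part of the input?
\item Is it decidable whether the complement of a rational subset of $FIM_X$ is rational?
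\end{itemize}

\end{document}
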